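\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\KC}{\mathrm{KC}}
\newcommand{\TOWER}{\mathsf{TOWER}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\TM}{\mathcal{T}}

\title[Intuitionistic logic with a one-variable axiom]{Intuitionistic propositional logic with a one-variable axiom is almost always $\TOWER$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, up to equivalence, all but finitely many formulas with one variable axiomatize a superintuitionistic logic whose validity problem is $\TOWER$-complete. These logics are therefore decidable, but not in elementary time. The main tool is the model index that the Rieger-Nishimura formulas assign to the points of a Kripke model. For the fragments with $k$ variables, we show that a tower of exponentials of height $\Theta(2^k)$ is necessary and sufficient.
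\end{abstract}

\section{Introduction}

Intuitionistic propositional logic $\IPC$ rejects several classical laws, and restoring some of them gives the superintuitionistic logics (see e.g.~\cite{CZ}). The simplest such laws have a single variable. Adding $a\vee\neg a$ gives classical logic, adding $\neg a\vee\neg\neg a$ gives $\KC$, and adding $((\neg\neg a\to a)\to a\vee\neg a)\to\neg a\vee\neg\neg a$ gives Scott's logic. Rieger and Nishimura~\cite{Rie,Nish} listed all formulas with one variable, and the logics they axiomatize have been studied since the early 1970s~\cite{And}. Sobolev~\cite{Sob} proved that each of them has the finite model property and hence is decidable. Axioms with more variables can give undecidable logics~\cite{Sheh,Bok}.

The validity problem for $\IPC$ is $\PSPACE$-complete~\cite{Stat}, already with two variables~\cite{Ryb06}. Apart from classical logic, the consistent logics with a one-variable axiom lie between $\IPC$ and $\KC$ and are therefore $\PSPACE$-hard~\cite{Chag}. We know of no stronger lower bound for any of them. Mundhenk and Wei\ss~\cite{MW} determined the complexity of their one-variable fragments, and there the axiom makes things easier. Model checking drops from $\mathsf{AC}^1$-complete to $\mathsf{NC}^1$-complete, and validity is $\mathsf{NC}^1$-complete as well.

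In this paper we determine the complexity of the full logics, with finitely many exceptions. We show that every one-variable axiom of Rieger-Nishimura rank at least $25$ gives a $\TOWER$-complete logic. Very hard logics can be built by coding machines into axioms~\cite[Chaps.~16--18]{CZ}. Here the axioms are given in advance, and there are only two of each rank.

We also determine how the complexity depends on the number of variables in the input formula. For many logics, one or two variables are as hard as the whole language (see~\cite{Ryb25}). For the logics considered here, each fragment with $k$ variables is elementary, and the height of the tower of exponentials it requires is $\Theta(2^k)$.

A one-variable axiom says that a certain model index never occurs in a frame. Our lower bound shifts model indices in such a way that the forbidden one appears when two points see different sets of points. The axiom thus becomes an equality test for sets, sets of sets, and so on. This allows us to nest counters, following an idea of Stockmeyer~\cite{Sto}. Our upper bound is a quantitative form of Sobolev's theorem. It uses finite sublattices in the manner of McKinsey and Tarski~\cite{MT}.

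Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:frames} recalls the model index and bounds the size of countermodels. Section~\ref{sec:main} contains the reduction and the resulting lower and upper bounds. Section~\ref{sec:vars} treats the fragments with a fixed number of variables, and Section~\ref{sec:concl} collects the results and the remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Complexity (see \cite{Schm})}
Let $\exp_0(N)=N$ and $\exp_{j+1}(N)=2^{\exp_j(N)}$. A function is \emph{elementary} if it is computable in time $\exp_j(N)$ for a fixed $j$, where $N$ is the input length. The class $\TOWER$ consists of the sets decidable in time $\exp_{p(N)}(1)$ for some elementary $p$. Hardness refers to elementary many-one reductions. No $\TOWER$-hard set is decidable in elementary time.

\subsection*{Intuitionistic logic (see \cite{CZ})}
Formulas are built from variables and $\bot$ using $\wedge$, $\vee$ and $\to$. As usual, $\neg\theta$ stands for $\theta\to\bot$ and $\top$ for $\neg\bot$. A \emph{frame} is a nonempty finite partial order. If $x\le y$, we say that $x$ \emph{sees} $y$. A point is \emph{final} if it sees only itself, and a \emph{root} if it sees all points. A valuation assigns an upset (an upward closed set) to each variable. The formula $\theta\to\theta'$ holds at $x$ if $\theta'$ holds at every point seen by $x$ at which $\theta$ holds. The other connectives are evaluated pointwise. A frame \emph{validates} a formula if the formula holds at all points under all valuations.

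\subsection*{The validity problem}
We write $\IPC+\alpha$ for the closure of $\IPC\cup\{\alpha\}$ under substitution and modus ponens. The validity problem for a logic $L$ asks whether a given formula belongs to $L$. The logic is fixed, and the input may contain any number of variables.

\section{One-variable axioms and their frames}\label{sec:frames}

\subsection*{The model index}
The \emph{Rieger-Nishimura formulas} are $\bot$, $\top$ and
\[
\varphi_1=\neg a,\qquad \psi_1=a,\qquad
\varphi_{n+1}=\varphi_n\to\psi_n,\qquad \psi_{n+1}=\varphi_n\vee\psi_n .
\]
Every formula in the variable $a$ is equivalent to exactly one of them~\cite{Nish}. It has \emph{rank} $n$ if it is equivalent to $\varphi_n$ or $\psi_n$. Note that $\IPC+\psi_{n+1}\subseteq\IPC+\varphi_n$.

For a nonempty finite set $J$ of integers, put
\[
\langle J\rangle=
\begin{cases}
\max J+2&\text{if }\max J-1\in J,\\
\max J&\text{otherwise.}
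\end{cases}
\]
Let $V$ be an upset of a frame, regarded as the value of $a$. The \emph{model index} $h(x)$, or just the \emph{index}, is defined from the top down. If $x\in V$, then $h(x)=1$. Otherwise let $J=\{h(y)\mid y>x\}$. Then $h(x)=2$ if $J=\emptyset$, $h(x)=3$ if $J=\{1\}$, and $h(x)=\langle J\rangle$ in all other cases. This is the function of~\cite[Sect.~3]{MW}.

\begin{theorem}[\cite{Nish}, see {\cite[Sect.~3]{MW}}]\label{thm:index}
A point of index $i$ sees exactly the indices $1,\dots,i-2$ and $i$. It satisfies $\psi_n$ if and only if $i\le n$. It satisfies $\varphi_n$ if and only if it sees no point of index $n$.
\end{theorem}

We will use the following consequences freely. A point has index $2$ if and only if it sees no point of $V$. It has index $1$ or $3$ if and only if it does not see index $2$. It has index $4$ if and only if it sees $1$ and $2$ but not $3$. If it sees both $i$ and $i+1$, then its index is at least $i+3$.

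\subsection*{The size of countermodels}

\begin{theorem}\label{thm:small}
For every formula $\alpha$ with one variable there is a constant $c$ with the following property. If $\theta\notin\IPC+\alpha$ has length $N$ and $k$ variables, then $\theta$ is refuted in a frame that validates $\alpha$ and has at most $\exp_{c\cdot2^k}(N)$ points.
\end{theorem}

\begin{proof}
Apart from the one-variable formulas $\alpha$ and $\beta$, all formulas in this proof use only the variables of $\theta$. By strong completeness of $\IPC$, there is a possibly infinite Kripke model $W$ in which every instance $\alpha(\eta)$ holds everywhere and $\theta$ fails somewhere. Write $\|\eta\|$ for the set of points that satisfy $\eta$.

For a classical assignment $v$, let $\chi_v$ be the conjunction of literals that describes $v$. Put $F(x)=\{v\mid x\not\models\neg\chi_v\}$. This set is nonempty, and $x\le y$ implies $F(y)\subseteq F(x)$. By Glivenko's theorem, $F(x)$ determines whether $x$ satisfies $\neg\eta$ and whether it satisfies $\neg\neg\eta$, for every $\eta$. Let $W_i=\{x\mid |F(x)|=i\}$ for $1\le i\le2^k$, and let $d$ be the nesting depth of implications in $\alpha$.

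We partition the sets $W_i$ into \emph{classes} by induction on $i$. For $x,y\in W_i$, let $x\approx_0y$ if $F(x)=F(y)$, the two points satisfy the same subformulas of $\theta$, and they see points of the same classes of $W_1,\dots,W_{i-1}$. Let $x\approx_{e+1}y$ if $x\approx_ey$ and they see points of the same $\approx_e$-classes of $W_i$. The classes of $W_i$ are those of $\approx_d$. If $W_1\cup\dots\cup W_i$ has $n_i$ classes, then
\[
n_i\le n_{i-1}+\exp_{2d+1}(N+2^k+n_{i-1}).
\]
Hence there are at most $\exp_{c\cdot2^k}(N)$ classes in all, with $c$ depending only on $d$.

Let $D$ consist of those sets $\|\eta\|$ that are unions of classes. It is a finite lattice of sets, and it contains $\emptyset$, $W$ and the truth sets of all subformulas of $\theta$.

\begin{claim}
If $\|\eta\|\in D$ and $\beta$ is a one-variable formula of implication depth at most $d$, then $\|\beta(\eta)\|\in D$.
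\end{claim}

\noindent\emph{Proof of Claim.}
We show by induction on $i$ that the truth value of each such $\beta(\eta)$ is constant on each class of $W_i$. On $\|\neg\eta\|$, the formula $\beta(\eta)$ is equivalent to $\bot$ or $\top$. On $\|\neg\neg\eta\|$, it is equivalent to $\bot$, $\eta$ or $\top$. It remains to consider the set $U$ of points of $W_i$ that satisfy neither $\neg\eta$ nor $\neg\neg\eta$. This set is a union of $\approx_0$-classes, it is upward closed in $W_i$, and $\eta$ is false on it.

We show by induction on $\beta$ that, if $\beta$ has depth $e$, then $\approx_e$-equivalent points of $U$ agree on $\beta(\eta)$. Only the case $\beta=\beta_1\to\beta_2$ needs an argument. A point $x\in U$ refutes $\beta(\eta)$ if and only if it sees a point that satisfies $\beta_1(\eta)$ and refutes $\beta_2(\eta)$. Whether it sees such a point in $W_1\cup\dots\cup W_{i-1}$ depends only on its $\approx_0$-class, by the induction on $i$. Whether it sees one in $W_i$, and hence in $U$, depends only on its $\approx_e$-class, by the induction on $\beta$. This proves the claim.

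\smallskip
As a finite distributive lattice, $D$ is a Heyting algebra. Its implication agrees with that of the model whenever the latter takes a value in $D$. So $D$ refutes $\theta$. By the claim, $\alpha$ takes the value $\|\alpha(\eta)\|=W$ at each $\|\eta\|\in D$, and so $D$ validates $\alpha$. Finally, $D$ is isomorphic to the algebra of upsets of a frame whose size is the length of a maximal chain in $D$. This length is at most the number of classes.
\end{proof}

\subsection*{Sorted frames}
A \emph{specification} is a finite partial order $S$ of \emph{sorts} with a least element $s_0$, together with a list of demands of the form ``$s$ \emph{needs} one of $T$'', where $s\in S$ and $T\subseteq S$. A \emph{realization} of $S$ is a frame with a monotone map $\sigma$ into $S$ such that the sort $s_0$ occurs and all demands are met. A demand is met if every point of sort $s$ sees a point whose sort is in $T$.

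\begin{lemma}\label{lem:spec}
From $S$ one can compute in polynomial time a formula $\theta_S$ in variables $p_s$ $(s\in S)$ with the following properties.
\begin{enumerate}
\item Every realization refutes $\theta_S$ under the valuation that makes $p_s$ false exactly at the points of sort $\le s$.
\item If a frame refutes $\theta_S$, then one of its upsets carries a realization with a root of sort $s_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi_1$ be the conjunction of $\neg\bigwedge_sp_s$, of all $p_t\to p_s$ with $s\le t$, and of all $(\bigwedge_{u\le s,\,u\le t}p_u)\to p_s\vee p_t$. It holds throughout a model if and only if, at each point $x$, the set of sorts $s$ with $x\not\models p_s$ is nonempty, upward closed and downward directed. This means that the set has the form $\{s\mid s\ge\sigma(x)\}$. The map $\sigma$ is then monotone.

In such a model, $\delta_s=(\bigwedge_{t\not\ge s}p_t)\to p_s$ fails exactly at the points that see a point of sort $s$. Let $\Phi_2$ be the conjunction of the formulas $(\bigwedge_{t\in T}\delta_t)\to\delta_s$ over all demands. Then $\theta_S=(\Phi_1\wedge\Phi_2)\to p_{s_0}$ has both properties.
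\end{proof}

\section{The complexity of the validity problem}\label{sec:main}

We first describe long computations by a specification and one extra condition, called coherence. We then add sorts that make the axiom enforce coherence.

Throughout this section, $n\ge24$ is fixed. Let $f_0\in\{3,4,5\}$ be congruent to $n$ modulo $3$, and put $r=(n-f_0)/3$.

\subsection{Delay machines and coherent realizations}\label{sec:machines}

A \emph{delay machine} has finitely many states and a finite alphabet that contains a blank. For each state and each symbol read, it has one \emph{transition}. The transition writes a non-blank symbol and then either enters a state or halts, accepting or rejecting. The start state is never entered again. Its transition on the blank is called \emph{initial}. In the run with delay $d$, step $i$ reads the symbol written in step $i-d$, or the blank if $i\le d$.

The last $d$ symbols written form a cyclic tape, on which the machine can mark a cell during its first pass. So a delay machine that does not depend on $d$ can simulate a Turing machine on $d$ cells by repeated sweeps. In particular, there is a fixed delay machine, a binary counter, that for every delay $d\ge2$ halts after at least $2^d$ steps.

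Fix a one-tape Turing machine $\TM$. The input of our reduction is a word $w$ and a number $m\ge1$ such that $\TM$ halts on $w$ using at most $\exp_{m-1}(|w|)$ cells. We use machines $M_0,\dots,M_m$, and $T_j$ denotes the number of steps of $M_j$.
\begin{itemize}
\item $M_0$ reads nothing. It consists of $T_0=|w|+2$ consecutive transitions, of which the first is initial and the last is halting.
\item For $0<j<m$, the machine $M_j$ is the binary counter, run with delay $T_{j-1}$.
\item $M_m$ is run with delay $T_{m-1}\ge\exp_{m-1}(|w|+2)$. It writes $w$, simulates $\TM$, and halts with the answer of $\TM$.
\end{itemize}
A step of $M_j$ will be represented by a point that sees the contents of the delay line. A symbol written $i$ steps ago is carried by a point that represents step $i$ of $M_{j-1}$.

We now define the \emph{main sorts}. For $0\le j\le m$, \emph{layer} $j$ has three kinds of sorts.
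\begin{itemize}
\item An \emph{object} sort of layer $j$ consists of a transition of $M_j$, a \emph{parity} in $\{0,1\}$, and a \emph{colour}. The colours are the non-blank symbols of $M_{j+1}$. In layer $m$ there is a single colour.

\item For each object sort $o$, each \emph{channel} $e\in\{0,1\}$ and each \emph{height} $i\in\{1,\dots,r-2\}$, there is a \emph{wire} sort $o^{e,i}$. It lies below and needs $o^{e,i-1}$, where $o^{e,0}=o$.

\item A \emph{link} sort has a \emph{direction} $e\in\{0,1\}$, a \emph{source} $o$ and a \emph{target} $\tilde o$, which are object sorts of layer $j$. It lies below and needs both $o^{e,r-2}$ and $\tilde o^{\,1-e,r-2}$. There are the following link sorts.
\begin{itemize}
\item In a \emph{proper link}, $o$ and $\tilde o$ have the same colour and opposite parities, and the transition of $o$ enters the state in which that of $\tilde o$ starts. The \emph{type} of the link is the parity of $\tilde o$.
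\item In an \emph{entry}, the source and its demand are omitted, and the transition of $\tilde o$ is initial.
\item In an \emph{exit}, the target and its demand are omitted, and the transition of $o$ is halting. In layer $m$ it must be accepting.
\end{itemize}
The colour of a link is that of its source or target.
\end{itemize}

Consider an object sort of layer $j\ge1$ with transition $\tau$ and parity $\pi$. It lies below the following link sorts of layer $j-1$ and direction $\pi$: all proper links, unless $\tau$ is initial; the entries whose colour is written by $\tau$; and the exits whose colour is read by $\tau$. It needs one of these entries. If $\tau$ reads a non-blank symbol, it also needs one of these exits.

Layer $m+1$ has two object sorts, of parities $0$ and $1$. Each lies below all link sorts of layer $m$ whose direction equals its parity, and needs one of the entries among them. The layer has one more sort, the \emph{closing link}, which lies below and needs both object sorts.

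Finally, there are five sorts $y_0,\dots,y_4$. The sort $y_0$ lies below all layers and needs the closing link. For $i\ge1$, the sort $y_i$ lies below and needs $y_{i-1}$. The order on the sorts is the reflexive and transitive closure of the relations listed.

In a realization, we call points objects, wires or links according to their sorts. An object is \emph{maximal} if it sees no other object of its layer. A link $p$ \emph{reaches} a maximal object $u$ of its layer \emph{through channel $e$} if
\[
p\le z_{r-2}\le\dots\le z_1\le u
\]
for some wires $z_i$ of that layer with channel $e$ and height $i$. The demands ensure that a link of direction $e$ reaches a maximal object of its source sort through channel $e$, and one of its target sort through channel $1-e$, whenever it has a source or a target, respectively. It reaches no objects of other sorts through these channels.

For a point $x$ of layer $j\ge1$, let $E_e(x)$ be the set of maximal objects reached through channel $e$ by the links of layer $j-1$ that $x$ sees. If $x$ is an object of parity $\pi$, then $E_\pi(x)$ is its \emph{source field} and $E_{1-\pi}(x)$ is its \emph{target field}.

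For $1\le j\le m+1$ and $e\in\{0,1\}$, let $X_{j,e}$ consist of all points of layer $j$ except the proper links of type $1-e$. Its maximal points are the maximal objects of layer $j$.
\begin{itemize}
\item A realization is \emph{coherent above $y$} if, for all $j,e$ and all $x\in X_{j,e}$ seen by $y$, all maximal objects of layer $j$ seen by $x$ have the same set $E_e$.
\item It is \emph{strongly coherent} if, for all $j,e$, any two comparable points of $X_{j,e}$ see the same wires of layer $j-1$, channel $e$ and height $r-2$ via links of layer $j-1$.
\end{itemize}

\begin{lemma}\label{lem:machine}
\begin{enumerate}
\item If some realization is coherent above a point of sort $y_0$, then $\TM$ accepts $w$.
\item If $\TM$ accepts $w$, then there is a strongly coherent realization.
\end{enumerate}
\end{lemma}

\begin{proof}
When we discuss a layer $j$ with $1\le j\le m$, we write $T=T_{j-1}$, and $\gamma_i$ denotes the symbol that $M_j$ writes in step $i$.

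(1) We work above the given point. The following two notions are defined by induction on the layer. A maximal object of layer $j\le m$ \emph{performs step $i$} if its transition is that of step $i$ of $M_j$ and, in case $j\ge1$, its target field stores step $i$. A set of maximal objects of layer $j-1$ \emph{stores step $i\ge0$} if each member performs some step $q\le\min(i,T)$ and has colour $\gamma_{i+1-q}$, and each $q$ with $1\le q\le\min(i,T)$ occurs in this way.

\begin{claim}
The following hold in each layer $j\le m$.
\begin{enumerate}
\item[(a)] Every maximal object with the initial transition performs step $1$.
\item[(b)] Let a proper link of direction $e$ reach $u$ through channel $e$ and $u'$ through channel $1-e$. If $u$ performs step $i$, then $i<T_j$ and $u'$ performs step $i+1$.
\end{enumerate}
\end{claim}

\noindent\emph{Proof of Claim.}
We use induction on $j$. The case $j=0$ is immediate, so let $j\ge1$. In (a), call the object $u'$ and put $i=0$. It sees no proper link and no exit of layer $j-1$, so its source field is empty. In (b), the transition of $u$ is not halting, so $i<T_j$. Coherence at the link shows that the source field of $u'$ equals the target field of $u$. In both cases the source field of $u'$ stores step $i$, and the transition of $u'$ starts in the state of step $i+1$.

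Each member of the source field is reached by a link seen by $u'$. This link is an exit if the member performs step $T$, and proper otherwise. If $i\ge T$, then $u'$ therefore sees an exit of colour $\gamma_{i+1-T}$, and its transition reads this symbol. If $i<T$, then $u'$ sees no exit of layer $j-1$, because an exit would put a halting object into the source field. So its transition reads the blank. In either case $u'$ has the transition of step $i+1$.

The target field of $u'$ consists of the objects reached by entries and by proper links. There is at least one entry. By (a) for layer $j-1$, entries contribute objects of colour $\gamma_{i+1}$ that perform step $1$. Each proper link reaches a member of the source field, which performs some step $q<T$. By (b) for layer $j-1$, the link contributes objects of colour $\gamma_{i+1-q}$ that perform step $q+1$. Every $q\le\min(i,T-1)$ arises in this way. So the target field stores step $i+1$. This proves the claim.

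\smallskip
The closing link belongs to $X_{m+1,0}$ and to $X_{m+1,1}$. It therefore sees two maximal objects such that the target field of each is the source field of the other. By (a), these fields contain an object that performs step $1$ of $M_m$. By repeated use of (b), they contain one that performs step $T_m$. As a member of a source field, this object is reached by an exit of layer $m$. Hence $M_m$ accepts.

(2) In layer $j\le m$, take one object for each step $i\le T_j$ and each colour. It has the transition of step $i$ and parity $i\bmod2$. Give each object its own two chains of wires. For each colour and each direction, attach to these chains an entry for step $1$, a proper link from step $q$ to step $q+1$ for each $q<T_j$, and an exit for step $T_j$. The exits exist in layer $m$ because $\TM$ accepts.

For $j\ge1$, an object for step $i$ sees the following links of layer $j-1$, in direction $i\bmod2$: the entry of colour $\gamma_i$; the proper link from $q$ to $q+1$ of colour $\gamma_{i-q}$, for each $q<\min(i,T)$; and the exit of colour $\gamma_{i-T}$ if $i>T$. Its source field then stores step $i-1$, and its target field stores step $i$.

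In layer $m+1$, take two objects that see all links of layer $m$ in their respective directions, and a closing link below both. Add one point for each $y_i$ and close the order transitively. All demands are met.

Each wire, entry and exit sees a single object of its layer. A proper link of type $e$ sees two objects with the same set $E_e$. The closing link sees two objects for which both $E_0$ and $E_1$ consist of all objects of layer $m$. Since each object has only one wire of each channel and height, the realization is strongly coherent.
\end{proof}

\subsection{Coherence and the model index}\label{sec:modes}

To check coherence in $X_{j,e}$, we let the valuation mark an object of layer $j-1$. The wires pass the mark down, and each of them raises the index by $3$. An incoherent point then gets an unusually large index. This index need not be $n$, however, and the frame may contain further points that make the indices skip $n$. We therefore read the same mark at several different offsets.

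A \emph{test} is a tuple $(\kappa_0,\kappa_1,\kappa_2,\kappa_3;f)$ from the following table. Tests C and D are used only if $f_0=5$.
\[
\begin{array}{c|cccc|c}
&\kappa_0&\kappa_1&\kappa_2&\kappa_3&f\\\hline
\mathrm A&f_0-1&f_0-1&f_0-1&f_0-1&f_0\\
\mathrm B&f_0+2&f_0+2&f_0+2&f_0+3&f_0+6\\
\mathrm C&5&6&10&10&11\\
\mathrm D&5&6&10&11&14
\end{array}
\]
For each test put $t=(n-f)/3$. This is an integer, and $n\ge24$ gives $4\le t\le r$.

A \emph{mode} consists of $j\in\{1,\dots,m+1\}$, $e\in\{0,1\}$ and a test. It assigns a \emph{level} to every main sort, and hence to every point of such a sort.
\begin{itemize}
\item The layers with number less than $j-1$, and the objects of layer $j-1$, have level $0$.
\item In layer $j-1$, a wire of channel $e$ and height $i$ has level $\max(0,i-r+t)$. The wires of the other channel have level $1$ if $e=0$, and level $0$ if $e=1$.
\item The links of layer $j-1$ have level $t-1$.
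\item The set $X=X_{j,e}$ has level $t$.
\item The rest of layer $j$, all layers with larger number, and $y_0$ form the class $Y_0$. For $1\le i\le4$, the sort $y_i$ forms the class $Y_i$. The class $Y_i$ has level $t+1+i$. We write $Y=Y_0\cup\dots\cup Y_4$.
\end{itemize}
A main point sees no main point of a larger level. Since $t-2\ge2$, level $t-2$ consists exactly of the wires of layer $j-1$, channel $e$ and height $r-2$.

Number the modes $1,\dots,\ell$ lexicographically by $(j,e,r-t)$, breaking ties arbitrarily. Then $\ell\le8(m+1)$, and
\begin{equation}\label{eq:nested}
\text{a sort of level $0$ in mode $\mu$ has level $0$ in every mode $\nu>\mu$.}
\end{equation}

We now add \emph{auxiliary sorts}. There are maximal sorts $b_0,\dots,b_\ell$. Each mode $\mu$ has a \emph{ladder} of sorts $c^\mu_i$ for $i\in\{3,\dots,n-3\}\cup\{n-1\}$, and we also write $c^\mu_2$ for $b_\mu$. The sort $c^\mu_3$ lies below $b_0,\dots,b_{\mu-1}$, and $c^\mu_4$ lies below $b_0,\dots,b_\mu$. For $i\ge5$, the sort $c^\mu_i$ lies below $c^\mu_2,\dots,c^\mu_{i-2}$.

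Every main sort lies below $b_0$. Moreover, for each mode $\mu$,
\begin{itemize}
\item the sorts of level $i\in\{1,\dots,t-1\}$ lie below $c^\mu_{3i+1}$,
\item the sorts of $X$ lie below $c^\mu_{3t-2}$ and $c^\mu_{3t-1}$,
\item for $i\le3$, the sorts of $Y_i$ lie below $c^\mu_{3t+\kappa_0},\dots,c^\mu_{3t+\kappa_i}$, and
\item $y_4$ lies below $c^\mu_{n-1}$.
\end{itemize}
All these ladder sorts exist, since each $\kappa_i$ equals $f-1$ or is at most $f-3$. We close the order transitively and let every sort need every auxiliary sort above it. Call the resulting specification $S$. Its least sort is $y_4$, and it is computable in time polynomial in $|w|+m$.

For levels $1,\dots,t$, the transitive closure adds only those sorts $c^\mu_i$ with $i\ge3$ that lie above the listed ones. In particular, no sort of level $1$ lies below $c^\mu_3$. By \eqref{eq:nested}, a main sort lies below $b_\mu$ if and only if its level in mode $\mu$ is positive. In that case it also lies below $c^\mu_4$.

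An upset $V$ of a realization of $S$ is \emph{standard} for $\mu$ if
\begin{enumerate}
\item[(S1)] the points of sort $c^\mu_i$ have index $i$, for all $i\ge2$ for which this sort exists,
\item[(S2)] all other auxiliary points have index at most $4$, and
\item[(S3)] all main points of level $0$ have index $1$ or $3$.
\end{enumerate}
Given such a $V$, a point of level $1$ is \emph{lit} if it sees index $3$. For $2\le i\le t$, a point of level $i$ is \emph{lit} if it sees a lit point of level $i-1$. On $X\cup Y$ we define the \emph{relative index} $\rho=h-3t$. The index $n$ thus corresponds to $\rho=f$.

\begin{lemma}\label{lem:levels}
Let $V$ be standard for $\mu$.
\begin{enumerate}
\item A point of level $i\in\{1,\dots,t-1\}$ has index $3i+3$ if it is lit, and $3i+1$ otherwise.
\item On $X$, the function $\rho$ is the model index of the subframe $X$ with respect to its upset of unlit points.
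\item For $y\in Y_i$ we have $\rho(y)=\langle J\rangle$, where $J$ consists of the values $\rho(z)$ for $y<z\in X\cup Y$ and of $\kappa_0,\dots,\kappa_i$. Here $\kappa_4=f-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points of positive level see index $4$ and so lie outside $V$. We argue from the top down.

(1) Such a point sees index $3i+1$. Its strict successors of the same level have index $3i+1$ or $3i+3$, and the latter occurs only if the point is lit. Its other strict successors have index at most $3i+1$. It sees index $3i$ if and only if it is lit. For $i=1$ this is the definition, and for $i\ge2$ the only successors that can have index $3i$ are lit points of level $i-1$. The definition of $\langle\cdot\rangle$ now gives the assertion.

(2) The successors of $x\in X$ outside $X$ have index at most $3t$. They include the indices $3t-2$ and $3t-1$, and they include $3t$ exactly if $x$ is lit. So unlit points have $\rho=1$. A lit point has $\rho=2$ if it has no strict successor in $X$, and $\rho=3$ if it has some and all of them are unlit. Otherwise it has a strict successor in $X$ with $\rho\ge2$, and the successors outside $X$ do not affect its index. Since $\langle\cdot\rangle$ commutes with translation, this is the recursion for the model index in $X$.

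(3) Every index seen by $y$ and not accounted for in $J$ is at most $3t$ or at most $3t+\kappa_{i'}-2$ for some $i'\le i$. As $\kappa_0\ge2$, it is at least $2$ below the maximum and has no effect.
\end{proof}

\begin{proposition}\label{prop:sound}
If a realization of $S$ has a root of sort $y_4$ and validates $\psi_{n+1}$, then $\TM$ accepts $w$.
\end{proposition}

\begin{proof}
Choose points $\bar y_3\le\bar y_2\le\bar y_1\le\bar y_0$ such that $\bar y_i$ is maximal among the points of sort $y_i$. By Lemma~\ref{lem:machine}, it suffices to prove coherence above $\bar y_0$. Fix $j$, $e$ and a maximal object $u$ of layer $j-1$.

Consider a mode $\mu$ that consists of $j$, $e$ and some test. Let $Z$ be the set of points $z_{r-t}$ for which there is a chain $z_{r-t}\le\dots\le z_1\le z_0=u$, where $z_i$ is a wire of layer $j-1$, channel $e$ and height $i$ for $i\ge1$. All points of $Z$ have level $0$. Let $V$ be the set of points that see no point of $Z$, no point of sort $b_\mu$ and no point of sort $c^\mu_3$.

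This upset is standard for $\mu$. Points of sort $b_\mu$ have index $2$, and those of the other sorts $b_\nu$ have index $1$. A point that sees no point of sort $b_\mu$ does not see index $2$. It therefore has index $3$ if it sees a point of $Z$ or of sort $c^\mu_3$, and index $1$ otherwise. This gives (S3) and covers $c^\mu_3$ and the ladders $\nu<\mu$. Points of sort $c^\mu_4$ and of the ladders $\nu>\mu$ see the indices $1$ and $2$ but not $3$, so they have index $4$. The remaining cases of (S1) follow by induction.

A point of level $1$ is lit if and only if it sees a point of $Z$. A wire of layer $j-1$ and channel $e$ sees no wire of that layer in the other channel. Hence
\[
x\in X\text{ is lit}\quad\Longleftrightarrow\quad u\in E_e(x).
\]
By Lemma~\ref{lem:levels}(2), the values of $\rho$ on $X$ are thus the same for all tests.

All indices are at most $n+1$, because $\psi_{n+1}$ is valid. The root sees index $n-1$, so it cannot also see index $n$. Thus in every test
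\begin{equation}\label{eq:forbid}
\rho\ne f\quad\text{and}\quad\rho\le f+1\qquad\text{on }X\cup Y.
\end{equation}
We show that $\rho\le3$ on the part of $X$ seen by $\bar y_0$. All computations use Lemma~\ref{lem:levels}(3).

\emph{Test A.} By \eqref{eq:forbid}, the values of $\rho$ on $X$ lie in $\{1,\dots,f_0-1\}\cup\{f_0+1\}$.

\emph{Test B.} By induction from the top, a point of $Y_0\cup Y_1\cup Y_2$ has $\rho=f_0+4$ if it sees a point of $X$ with $\rho=f_0+1$, and has $\rho=f_0+2$ otherwise. Suppose that $\rho(\bar y_2)=f_0+4$. Since $\bar y_3$ is maximal in $Y_3$ and $\kappa_3=f_0+3$, we get $\rho(\bar y_3)=f_0+6$, contrary to \eqref{eq:forbid}. So $\rho\le f_0-1$ on the part of $X$ seen by $\bar y_2$. This settles the cases $f_0=3$ and $f_0=4$.

\emph{Tests C and D.} Let $f_0=5$, and suppose that $\bar y_0$ sees a point of $X$ with $\rho=4$. The two tests give the same relative indices on $X\cup Y_0\cup Y_1\cup Y_2$, and by \eqref{eq:forbid} for test C these are at most $12$. Above $\bar y_2$ we have $\rho\le4$ on $X$. Hence the points of $Y_0$ above $\bar y_2$ have $\rho\in\{5,7\}$, and $\rho(\bar y_0)=7$. Since $\bar y_1$ is maximal in $Y_1$ and $\kappa_1=6$, we get $\rho(\bar y_1)=9$. Now $\bar y_2$ sees the relative indices $9$ and $10$, so $\rho(\bar y_2)=12$. In test D we have $\kappa_3=11$, and the maximality of $\bar y_3$ gives $\rho(\bar y_3)=14$. This contradicts \eqref{eq:forbid}.

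Finally, let $x\in X$ be seen by $\bar y_0$. Suppose that $x$ sees maximal objects $v,v'$ of layer $j$ with $u\in E_e(v)\setminus E_e(v')$. Then $\rho(v)=2$ and $\rho(v')=1$, so $\rho(x)\ge4$, which we have excluded. Since $j$, $e$ and $u$ were arbitrary, the realization is coherent above $\bar y_0$.
\end{proof}

For the converse we have to control all valuations, including those that are not standard. Call a realization of $S$ \emph{lean} if each auxiliary sort other than $b_0$ has exactly one point, the points of sort $b_0$ have a greatest element, and auxiliary points of other sorts see no point of sort $b_0$ except this one.

\begin{proposition}\label{prop:complete}
Every lean and strongly coherent realization of $S$ validates $\varphi_n$.
\end{proposition}

\begin{proof}
We name the auxiliary points after their sorts, and $b_0$ denotes the greatest point of its sort. The final points are $b_0,\dots,b_\ell$. The final points seen by any non-final point form an initial segment of this list.

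Suppose that some upset $V$ produces the index $n$. Then it also produces the index $5$. A point of index $5$ sees final points both inside and outside $V$. Let $\mu$ be least such that $V$ contains exactly one of $b_0$ and $b_\mu$. Every point of index $5$ is then non-final and sees $b_\mu$.

The points $c^\nu_4$ with $\nu\ge\mu$ and $c^\nu_3$ with $\nu>\mu$ have only final strict successors, among them $b_0$ and $b_\mu$. So they have index $4$. Every non-final point that sees $b_\mu$, except $c^\mu_5$, sees one of these points and therefore does not have index $5$. Thus $c^\mu_5$ has index $5$. Its only non-final strict successor is $c^\mu_3$, which must have index $3$. Consequently $b_0,\dots,b_{\mu-1}\in V$ and $b_\mu\notin V$.

It follows that $V$ is standard for $\mu$. Condition (S1) holds by induction. Non-final points that do not see $b_\mu$ have index $1$ or $3$, final points have index $1$ or $2$, and the ladders $\nu>\mu$ have index $4$ throughout. This gives (S2) and (S3).

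Whether $x\in X$ is lit depends only on the points of level $t-2$ that $x$ sees via points of level $t-1$. By strong coherence, comparable points of $X$ are both lit or both unlit. So $\rho\in\{1,2\}$ on $X$, by Lemma~\ref{lem:levels}(2). Therefore only a point of $Y$ can have index $n$.

In test A, every point of $Y$ sees $c^\mu_{n-1}$ and so does not have index $n$. In the other tests, Lemma~\ref{lem:levels}(3) gives the following values of $\rho$.
\[
\begin{array}{c|ccccc|c}
&Y_0&Y_1&Y_2&Y_3&Y_4&f\\\hline
\mathrm B&f_0+2&f_0+2&f_0+2&f_0+5&f_0+5&f_0+6\\
\mathrm C&5&8&10&10&10&11\\
\mathrm D&5&8&10&13&13&14
\end{array}
\]
None of them equals $f$, a contradiction.
\end{proof}

\subsection{Lower and upper bounds}

\begin{theorem}\label{thm:lower}
Let $n\ge24$. Every logic $L$ with $\IPC+\psi_{n+1}\subseteq L\subseteq\IPC+\varphi_n$ has a $\TOWER$-hard validity problem.
\end{theorem}

\begin{proof}
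We show that $\theta_S\notin L$ if and only if $\TM$ accepts $w$.

Suppose that $\TM$ accepts. Take the strongly coherent realization from Lemma~\ref{lem:machine}(2). For each auxiliary sort add one point, seen exactly by the points whose sorts lie below that sort. The result is a lean realization of $S$. It validates $\varphi_n$ by Proposition~\ref{prop:complete} and refutes $\theta_S$ by Lemma~\ref{lem:spec}. Hence $\theta_S\notin L$.

Conversely, let $\theta_S\notin L$. By Theorem~\ref{thm:small}, some frame validates $\psi_{n+1}$ and refutes $\theta_S$. By Lemma~\ref{lem:spec}, one of its upsets carries a realization with a root of sort $y_4$. This upset also validates $\psi_{n+1}$, so $\TM$ accepts by Proposition~\ref{prop:sound}.

Given a set in $\TOWER$, let $\TM$ decide its complement. A sufficiently large $m$ is an elementary function of $|w|$. So $w\mapsto\theta_S$ is an elementary reduction.
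\end{proof}

\begin{theorem}\label{thm:upper}
For every formula $\alpha$ with one variable there is a constant $c$ such that validity in $\IPC+\alpha$ of formulas of length $N$ with $k$ variables is decidable in time $\exp_{c\cdot2^k}(N)$. In particular, the validity problem is in $\TOWER$.
\end{theorem}

\begin{proof}
Search through all frames of the size given by Theorem~\ref{thm:small} and through all their valuations. This costs a constant number of further exponentials. The last assertion follows from $k\le N$.
\end{proof}

\section{Fragments with a fixed number of variables}\label{sec:vars}

The upper bound spends a constant number of exponentials on each classical assignment. Our reduction likewise uses only a constant number of final points per layer. We now show that all other sorts can be defined with five additional variables. As in~\cite{Ryb06}, the idea is to replace variables by formulas that describe points near the top of the model.

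Call a finite model \emph{reduced} if no point has the same valuation as its only immediate successor, and no two points have both the same valuation and the same immediate successors. For each point $z$ of a reduced model, the \emph{de Jongh formula} $\eta_z$ fails exactly at the points of the model that see $z$ (see \cite[Chap.~3]{Bez}). These formulas are defined by recursion on immediate successors, and so they can be computed in time exponential in the size of the model.

\begin{theorem}\label{thm:vars}
Let $L$ be as in Theorem~\ref{thm:lower}, and let $k\ge12$. The validity problem for $L$, restricted to formulas with $k$ variables, is not decidable in space $\exp_{2^{k-9}}(N)$.
\end{theorem}

\begin{proof}
Put $m=2^{k-8}-2$, so that $\ell+1\le2^{k-5}$. Let $s_1,\dots,s_q$ be the main sorts of $S$.

Form a frame $A$ from one point for each auxiliary sort, ordered like the sorts, and from further points $d_1,\dots,d_q,d'_1,\dots,d'_q$ of sort $b_0$. The strict successors of $d_i$ are $b_0$ and $d_1,\dots,d_{i-2}$. The only immediate successor of $d'_i$ is $d_i$. Let $G=\{b_0,\dots,b_\ell\}$.

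We use $k-5$ variables that are false outside $G$ and give distinct valuations to the points of $G$. Four more variables are true exactly on
\[
G,\qquad G\cup\{c^1_3,\dots,c^\ell_3\},\qquad G\cup\{d_1\},\qquad G\cup\{d_1,\dots,d_q\},
\]
respectively. The last variable, $g$, is true exactly on $A$.

This model is reduced. The points with a single immediate successor are $c^1_3$, $d_1$, $d_2$, $d_3$ and the $d'_i$, and each differs from its successor in some variable. The non-final points that share their immediate successors form the groups $\{c^1_3,d_1,d_2\}$, $\{d_3,d'_1\}$ and $\{c^\mu_4,c^{\mu+1}_3\}$, and within each group the valuations are distinct.

Obtain $\theta'$ from $\theta_S$ by substituting
\[
p_s:=g\to\eta_s\quad\text{for auxiliary }s,\qquad\qquad
p_{s_i}:=g\vee(g\to\eta_{d'_i}).
\]
Here $\eta_s$ is the de Jongh formula of the greatest point of sort $s$ in $A$. The formula $\theta'$ has $k$ variables and is computable from $w$ in time $2^{|w|^{O(1)}}$.

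If $\TM$ rejects $w$, then $\theta_S\in L$ and hence $\theta'\in L$. If $\TM$ accepts, place $A$ on top of the realization from Lemma~\ref{lem:machine}(2). Let each main point see the auxiliary points required by its sort, let it see $d'_i$ exactly if its sort is $\le s_i$, and close transitively. This is a lean and strongly coherent realization, so it validates $\varphi_n$.

Make all $k$ variables false at the main points. Then $g\to\eta_z$ fails exactly at the points that see $z$. So the formula substituted for $p_s$ fails exactly at the points of sort $\le s$. By Lemma~\ref{lem:spec}(1), the model refutes $\theta'$, and therefore $\theta'\notin L$.

Thus every set decidable in space $\exp_{m-1}(|w|)$ reduces to the $k$-variable fragment in time $O(\exp_2(|w|))$, with output length at most $\exp_2(|w|)$ for large $|w|$. If the fragment were decidable in space $\exp_{m-4}(N)$, then all these sets would be decidable in space $O(\exp_{m-2}(|w|))$. This contradicts the space hierarchy theorem. It remains to note that $2^{k-9}\le m-4$ for $k\ge12$.
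\end{proof}

\section{Conclusion}\label{sec:concl}

Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:vars} together give the main result.

\begin{theorem}\label{thm:main}
Let $\alpha$ be a formula with one variable and of rank at least $25$, and let $L=\IPC+\alpha$.
\begin{enumerate}
\item The validity problem for $L$ is $\TOWER$-complete.
\item For every $k$, its restriction to formulas with $k$ variables is elementary. The least $j$ for which this restriction is decidable in time $\exp_j(N)$ is $\Theta(2^k)$.
\end{enumerate}
\end{theorem}

The fragments of each such logic thus range from $\mathsf{NC}^1$-complete for one variable~\cite{MW} through infinitely many levels of the elementary hierarchy, and none of them is as hard as the whole logic. The lower bound also has consequences for models, proofs and modal logics.

\begin{theorem}\label{thm:cons}
Let $\alpha$ and $L$ be as in Theorem~\ref{thm:main}.
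\begin{enumerate}
\item No elementary function of $|\theta|$ bounds the size of the smallest frame that validates $\alpha$ and refutes $\theta\notin L$.
\item In no sound and complete proof system for $L$ with proofs checkable in polynomial time do all theorems have proofs of elementary length.
\item Every modal companion of $L$ is $\TOWER$-hard.
\end{enumerate}
\end{theorem}

For (1) and (2), an elementary bound would give an elementary decision procedure by exhaustive search. For (3), the G\"odel translation is a polynomial-time reduction.

The classification is not complete for the finitely many axioms of rank at most $24$. Some exceptions are unavoidable, since classical logic and $\KC$ are among these logics. The number $25$ comes from the condition $t\ge4$ in Section~\ref{sec:modes}, and we do not expect it to be optimal. We leave open which is the first Rieger-Nishimura formula with a non-elementary logic, and whether some one-variable axiom gives a logic that is elementary but not in $\PSPACE$.

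\begin{thebibliography}{99}

\bibitem{And} J.~G. Anderson. Superconstructive propositional calculi with extra axiom schemes containing one variable. \emph{Z. Math. Logik Grundlagen Math.}, 18:113--130, 1972.

\bibitem{Bez} N.~Bezhanishvili. \emph{Lattices of intermediate and cylindric modal logics}. PhD thesis, University of Amsterdam, 2006.

\bibitem{Bok} G.~V. Bokov. On the number of variables in undecidable superintuitionistic propositional calculi. arXiv:1504.03358, 2015.

\bibitem{Chag} A.~V. Chagrov. On the complexity of propositional logics (in Russian). In \emph{Complexity Problems in Mathematical Logic}, pages 80--90. Kalinin State University, 1985.

\bibitem{CZ} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.

\bibitem{MT} J.~C.~C. McKinsey and A.~Tarski. On closed elements in closure algebras. \emph{Ann. of Math.}, 47:122--162, 1946.

\bibitem{MW} M.~Mundhenk and F.~Wei\ss. The model checking problem for intuitionistic propositional logic with one variable is $\mathsf{AC}^1$-complete. arXiv:1012.3828. Conference version in \emph{Proc. STACS 2011}, LIPIcs 9, pages 368--379.

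\bibitem{Nish} I.~Nishimura. On formulas of one variable in intuitionistic propositional calculus. \emph{J. Symbolic Logic}, 25:327--331, 1960.

\bibitem{Rie} L.~Rieger. On the lattice theory of Brouwerian propositional logic. \emph{Acta Fac. Rerum Nat. Univ. Carolinae}, 189, 1949.

\bibitem{Ryb06} M.~N. Rybakov. Complexity of intuitionistic and Visser's basic and formal logics in finitely many variables. In \emph{Advances in Modal Logic 6}, pages 393--411, 2006.

\bibitem{Ryb25} M.~N. Rybakov. Modelling of logical systems by means of their fragments (in Russian). arXiv:2512.23509, 2025.

\bibitem{Schm} S.~Schmitz. Complexity hierarchies beyond elementary. \emph{ACM Trans. Comput. Theory}, 8(1), Article 3, 2016.

\bibitem{Sheh} V.~B. Shehtman. An undecidable superintuitionistic propositional calculus. \emph{Soviet Math. Dokl.}, 19:656--660, 1978.

\bibitem{Sob} S.~K. Sobolev. On finite approximability of superintuitionistic logics. \emph{Math. USSR-Sb.}, 31(2):257--268, 1977.

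\bibitem{Stat} R.~Statman. Intuitionistic propositional logic is polynomial-space complete. \emph{Theoret. Comput. Sci.}, 9:67--72, 1979.

\bibitem{Sto} L.~J. Stockmeyer. \emph{The complexity of decision problems in automata theory and logic}. PhD thesis, MIT, 1974.

\end{thebibliography}

\end{document}
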